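\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Absence of inelastic collapse]{Absence of inelastic collapse for the Boltzmann equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boltzmann equation for a granular gas with one space variable and one velocity variable. Finite systems of inelastic particles can collapse in finite time, and so can the corresponding Euler equations. We prove that the kinetic equation never does. For every nonnegative datum in the critical space $L^1$, of arbitrary mass $M$, there is a unique global solution. Its total number of collisions is at most $2(e^M-1-M)$, it scatters, and it remains uniformly bounded if it is initially bounded. The results hold for every constant restitution coefficient, including sticky particles, and for the usual velocity-dependent ones. The proof combines an interaction functional, weighted by the exponential of the mass lying between two particles, with a weighted Young's inequality for the dissipative gain operator. As an application we prove Haff's cooling law on a ring for spatially inhomogeneous data of any size.
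\end{abstract}

\section{Introduction}

\subsection{Background}
A dilute gas of inelastic particles on a line is described by a density $f(t,x,v)\ge0$, with $x,v\in\R$, that solves
\begin{equation}\label{BE}
\partial_tf+v\,\partial_xf=Q(f,f).
\end{equation}
A collision conserves mass and momentum and multiplies the relative speed by the restitution coefficient $r$. For constant $r\in(0,1]$,
\[
Q(f,f)(v)=\int_\R|v-w|\Big(\frac1{r^2}f(\tilde v)f(\tilde w)-f(v)f(w)\Big)\dd w,
\]
where $\tilde v,\tilde w$ are the velocities that produce $v,w$. The equation is then invariant under $f\mapsto\lambda\mu f(\lambda t/\mu,\lambda x,\mu v)$. These scalings preserve the mass $M=\iint f\dd x\dd v$, so $L^1$ is a critical space. Physically, $M$ is the thickness of the gas measured in mean free paths.

When $r<1$, a sufficiently large group of particles can undergo infinitely many collisions in finite time and merge into a point \cite{BM,MY,BC}. This is called \emph{inelastic collapse}. The Euler equations of a granular gas likewise develop infinite densities in finite time \cite{FMAL}. Equation \eqref{BE} lies between these two descriptions, and it has no $H$-theorem to prevent concentration. Its Cauchy theory goes back to Benedetto and Pulvirenti \cite{BP}. To our knowledge, it has remained open whether solutions of large mass can collapse when $r$ is constant.

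\subsection{Aim of the paper}
We show that there is no collapse, whatever the mass and the restitution coefficient.

The heuristic reason is that a fast particle crosses a cluster of mass $M$ without colliding with probability about $e^{-M}$. A contracting cluster therefore loses mass, and cannot keep contracting indefinitely. We turn this into a monotonicity formula that bounds the total number of collisions in terms of $M$ alone.

To pass from this bound to stability and pointwise estimates we use a weighted Young's inequality, whose $L^\infty$ form rests on the one-dimensional case of an estimate of Alonso, Carneiro and Gamba \cite{ACG}. They read the weak form of the dissipative gain operator as a weighted convolution, and reduce its weight by symmetry to a dilation of the relative speed. They also show that Young's inequality tolerates weights which are submultiplicative in a collision. Their weights are exponentials of the speed. Ours is the exponential of the mass that a particle has yet to cross, and it is submultiplicative for a geometric reason.

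\section{Main Results}

\subsection{Preliminaries}
The restitution coefficient is a function of the relative speed. Throughout the paper we assume that
\begin{equation}\label{r}
r:[0,\infty)\to[0,1]\ \text{is continuous},\qquad z\mapsto z\,r(z)\ \text{is non-decreasing}.
\end{equation}
This includes all constants in $[0,1]$ and the viscoelastic laws. With $u=v-w$ and $\beta=\frac12(1+r(|u|))\in[\frac12,1]$, the outgoing velocities are
\begin{equation}\label{rule}
v'=w+\beta u,\qquad w'=v-\beta u .
\end{equation}
The particles are indistinguishable, and we have given the name $v'$ to the outgoing velocity closer to $v$. Note that $v'+w'=v+w$, that $v'-w'=ru$, and that \emph{both $v'$ and $w'$ lie between $v$ and $w$}.

The gain operator and the collision frequency are defined by
\begin{equation}\label{gain}
\int Q^+(f,g)\,\psi\dd v=\iint|u|f(v)g(w)\psi(v')\dd v\dd w,\qquad \nu_g(v)=\int|u|\,g(w)\dd w .
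\end{equation}
We set $Q(f,f)=Q^+(f,f)-f\nu_f$ and abbreviate $ff_*=f(t,x,v)f(t,x,w)$. Exchanging $v$ and $w$ gives
\begin{equation}\label{weak}
\int Q(f,f)\psi\dd v=\frac12\iint|u|ff_*\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big)\dd v\dd w .
\end{equation}
The \emph{number of collisions} in a time interval $I$, each counted once for each partner, is
\[
\cC_f(I)=\int_I\iiint|u|\,ff_*\dd v\dd w\dd x\dd t .
\]

Write $f^\#(t,x,v)=f(t,x+tv,v)$. A \emph{solution} on $[0,T]$ is a nonnegative $f\in C([0,T];L^1(\R^2))$ such that $\cC_f([0,T])<\infty$ and
\begin{equation}\label{mild}
f^\#(t)=f_0+\int_0^tQ(f,f)^\#(s)\dd s .
\end{equation}
Solutions conserve mass. A \emph{regular solution} on $[0,T]$ is a bounded nonnegative function that satisfies \eqref{mild} and vanishes for $|v|>V$, for some $V$. It need not have finite mass. In both cases, \emph{global} means that this holds for every $T$.

\subsection{Description of the results}
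Let $\Lambda_M=\exp\big(e^{C(1+M)}\big)$, where $C$ is a sufficiently large absolute constant. In particular $\Lambda_M$ does not depend on $r$.

\begin{theorem}\label{T1}
Let $0\le f_0\in L^1(\R^2)$ have mass $M$. There is a unique global solution $f$ with datum $f_0$. It satisfies
\begin{equation}\label{count}
\cC_f([0,\infty))\le2\,(e^M-1-M),
\end{equation}
and $f^\#(t)$ converges in $L^1(\R^2)$ as $t\to\infty$. Any two solutions of mass at most $M$ satisfy
\[
\sup_{t\ge0}\|f(t)-\tilde f(t)\|_{L^1}\le\Lambda_M\|f_0-\tilde f_0\|_{L^1}.
\]
\end{theorem}

No moment, entropy or regularity of the datum is required. As $M\to0$ the right side of \eqref{count} is asymptotic to $M^2$, which is the optimal bound for free transport.

\begin{theorem}\label{T2}
If in addition $f_0\in L^\infty$, then
\[
\sup_{t\ge0}\|f(t)\|_{L^\infty}\le\Lambda_M\|f_0\|_{L^\infty}.
\]
Moreover, every bounded nonnegative datum with bounded velocities, of finite or infinite mass, has a unique global regular solution.
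\end{theorem}

The second statement covers periodic data. For these we determine the rate of cooling. Let $\T=\R/\mathbb Z$, and put $U(t)=\iint|v|f\dd x\dd v$ and $E(t)=\iint v^2f\dd x\dd v$, with $x$ ranging over $\T$.

\begin{theorem}[Haff's law]\label{T3}
Let $r\in[0,1)$ be constant. Let $f$ be a global regular solution on $\T\times\R$ with mass $M>0$ and zero total momentum. There are $c_1,c_2>0$, depending only on $M$ and $r$, such that
\[
c_1\min\{U(0),t^{-1}\}^2\le E(t)\le c_2\,t^{-2}\qquad\text{for all }t>0 .
\]
\end{theorem}

Zero momentum can always be arranged by a Galilean transformation. On the line the behavior is different: Corollary \ref{nofreeze} shows that the gas never cools completely.

Section 3 contains the estimates for the gain operator, and Section 4 the monotonicity formula. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and the results on cooling in Section 6.

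\subsection{Related literature}
The closest earlier work is \cite{BP}. There, bounded solutions of \eqref{BE} are constructed under restrictions that keep collapse out of reach: small mass, or collisions that become elastic at small relative speed. Ha \cite{Ha} proved $L^1$ stability for small solutions. Large mass is the regime in which Jabin and Rey \cite{JR} derive the pressureless Euler system from \eqref{BE}. In higher dimensions, global solutions are known in perturbative settings, for instance near vacuum \cite{Al} or in a nearly elastic regime \cite{ALT}. See \cite{Vi,CHMR} for surveys.

Our functional descends from Glimm's interaction potential \cite{Gl}, and from its kinetic versions due to Bony \cite{Bo} and Cercignani \cite{Ce}. The crossing estimate \eqref{cross} is the one behind Tartar's theory of small $L^1$ data \cite{Ta}. Weighting an $L^1$ distance by the approaching mass is also an established idea for small data \cite{HT,Ha}. For elastic collisions in one space dimension, interaction functionals give strong solutions of arbitrary size. This was shown for truncated kernels in \cite{BCP,Wy}, and very recently for hard spheres by Zhu \cite{Zh}. Zhu uses the kernel $\operatorname{sgn}(v_1-w_1)$ and the flux across characteristics, and both have counterparts below. In \cite{Zh} the $H$-theorem controls the error that collisions produce in the functional. Here the exponential weight gives that error a sign, and no entropy is needed.

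Haff's law \cite{Hf} was proved for spatially homogeneous gases in \cite{MM,AL}, and for the homogeneous version of \eqref{BE} in \cite{ABCL}. The inhomogeneous result in \cite{ALT} is perturbative. Theorem \ref{T3} allows arbitrary inhomogeneity and arbitrary inelasticity.

\section{The Operator $\cP$ and Young's Inequality with Weights}

Following \cite{ACG}, we write \eqref{gain} as a weighted convolution:
\begin{equation}\label{conv}
\int Q^+(f,g)\psi\dd v=\iint f(w+u)\,g(w)\,\cP\big(\psi(w+\cdot)\big)(u)\,|u|\dd u\dd w,
\end{equation}
where $\cP\psi(u)=\psi\big(\beta(|u|)u\big)$. The next lemma is the one-dimensional case of the radial estimate in \cite[Section 3]{ACG}.

\begin{lemma}\label{LP}
For every Borel function $\psi\ge0$,
\[
\int\cP\psi(u)\,|u|\dd u\le4\int\psi(s)\,|s|\dd s .
\]
\end{lemma}

\begin{proof}
The operator $\cP$ commutes with the reflection $u\mapsto-u$, so it is enough to work on $[0,\infty)$. There the map $a(z)=z\beta(z)=\frac12z+\frac12zr(z)$ is a continuous increasing bijection. By \eqref{r}, its inverse is $2$-Lipschitz. Hence $\int_0^\infty h(a(z))\dd z\le2\int_0^\infty h$ for all $h\ge0$. Apply this to $h(s)=s\psi(s)$ and use $z\le2a(z)$.
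\end{proof}

Taking $\psi$ to be the indicator of a null set shows that the measure $Q^+(f,g)$ has a density whenever $\iint|u||f(v)g(w)|\dd v\dd w<\infty$. This is true even for $r=0$.

\begin{proposition}\label{Young}
Let $f,g\ge0$. Let $\omega>0$ be a function of the velocity such that
\begin{equation}\label{subm}
\omega(v')\le\omega(v)\,\omega(w)\qquad\text{for all }v,w .
\end{equation}
Then
\begin{align}
\int\omega\,Q^+(f,g)\dd v&\le\int\omega f\,\nu_{\omega g}\dd v,\label{Y1}\\
\omega\,Q^+(f,g)&\le4\,\|\omega f\|_{L^\infty}\,\nu_{\omega g}\quad\text{a.e.}\label{Y2}
\end{align}
\end{proposition}

\begin{proof}
Testing \eqref{gain} with $\omega\psi$, where $\psi\ge0$, shows that $\omega Q^+(f,g)\le Q^+(\omega f,\omega g)$. We may therefore assume $\omega=1$. Then \eqref{Y1} is \eqref{gain} with $\psi=1$. By \eqref{conv} and Lemma \ref{LP},
\[
\int Q^+(f,g)\psi\dd v\le4\|f\|_{L^\infty}\iint g(w)\psi(w+s)|s|\dd s\dd w=4\|f\|_{L^\infty}\int\psi\,\nu_g\dd v
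\]
for all $\psi\ge0$, which gives \eqref{Y2}.
\end{proof}

\begin{lemma}\label{local}
Let $f_0\ge0$ be bounded and vanish for $|v|>V$. There is a unique regular solution on $[0,T]$, with $T=c/(V^2\|f_0\|_{L^\infty})$ and $c>0$ an absolute constant. It vanishes for $|v|>V$. As long as it exists, its value at $(t,x)$ depends only on the datum over $[x-Vt,x+Vt]$.
\end{lemma}

\begin{proof}
Consider nonnegative functions on $[0,T]\times\R^2$ that are bounded by $2\|f_0\|_{L^\infty}$ and vanish for $|v|>V$. Map such a function $f$ to the solution $h$ of
\[
\partial_th+v\partial_xh+\nu_fh=Q^+(f,f),\qquad h(0)=f_0 .
\]
Then $h\ge0$. It vanishes for $|v|>V$, because $v'$ lies between $v$ and $w$. On $|v|\le V$ we have $|\nu_g|\le2V^2\|g\|_{L^\infty}$, and \eqref{Y2} gives $|Q^+(f,g)|\le8V^2\|f\|_{L^\infty}\|g\|_{L^\infty}$. For small $c$ the map therefore preserves our set and is a contraction in $L^\infty$. The same two bounds, applied to the difference of two regular solutions in a backward cone, give uniqueness and the domain of dependence by Gronwall's lemma.
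\end{proof}

\section{A Monotonicity Formula and the Number of Collisions}

In this section $f$ is a regular solution of mass $M$ on $\Omega\times\R$. Either $\Omega=\R$ and $f$ has compact support in $x$, or $\Omega=\T$, in which case we regard $f$ as periodic on $\R$. We write $\bar f(t,v)=\int_\Omega f\dd x$.

Let $\rho=\int f\dd v$ and $j=\int vf\dd v$. These functions are bounded and satisfy $\partial_t\rho+\partial_xj=0$. Hence there is a Lipschitz function $m(t,x)$, $x\in\R$, with $\partial_xm=\rho$ and $\partial_tm=-j$. Thus $m(t,x)-m(t,y)$ is the mass between $y$ and $x$, and
\[
(\partial_t+v\partial_x)m=J,\qquad J(t,x,v):=\int(v-w)f(t,x,w)\dd w .
\]
Consequently
\begin{equation}\label{ab}
(\partial_t+v\partial_x)\big(e^{\pm m}f\big)=e^{\pm m}\big(Q(f,f)\pm Jf\big).
\end{equation}
The point of the weights is that these sources have a sign against monotone test functions.

\begin{lemma}\label{sign}
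If $\psi(v)$ is non-decreasing, then $\int\psi\,(Q(f,f)+Jf)\dd v\ge0$. If $\psi$ is non-increasing, then $\int\psi\,(Q(f,f)-Jf)\dd v\ge0$.
\end{lemma}

\begin{proof}
Let $\psi$ be non-decreasing. Exchanging $v$ and $w$,
\[
\int\psi Jf\dd v=\frac12\iint|u|\,|\psi(v)-\psi(w)|\,ff_*\dd v\dd w .
\]
For $w<v$ we have
\[
\psi(v')+\psi(w')-\psi(v)-\psi(w)=\big[\psi(w')-\psi(w)\big]-\big[\psi(v)-\psi(v')\big].
\]
Since $v',w'\in[w,v]$, both brackets belong to $[0,\psi(v)-\psi(w)]$. So their difference is at most $|\psi(v)-\psi(w)|$ in absolute value. The case $v<w$ is symmetric, and \eqref{weak} yields
\[
\Big|\int\psi\,Q(f,f)\dd v\Big|\le\int\psi Jf\dd v .
\]
This proves the first claim. Applied to $-\psi$, it proves the second.
\end{proof}

Set $\chi(s)=\one_{\{s>0\}}$ if $\Omega=\R$, and $\chi(s)=(1-s)\one_{\{0<s<1\}}$ if $\Omega=\T$. For a kernel $\phi(v,w)$ define
\[
\cL_\phi(t)=\int_\Omega\int_\R\iint\chi(x-y)\,e^{m(t,x)-m(t,y)}\phi(v,w)f(t,x,v)f(t,y,w)\dd v\dd w\dd y\dd x .
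\]

\begin{proposition}\label{mono}
Let $\phi\ge0$ be a locally bounded Borel function, non-decreasing in $v$, non-increasing in $w$, and zero for $v\le w$. Let $I=[t_0,t_1]$ and
\[
D_\phi(I)=\int_I\int_\Omega\iint(v-w)\,\phi\,ff_*\dd v\dd w\dd x\dd t .
\]
If $\Omega=\R$, then
\begin{equation}\label{monoR}
D_\phi(I)\le\cL_\phi(t_1)-\cL_\phi(t_0).
\end{equation}
If $\Omega=\T$, then
\begin{equation}\label{monoT}
D_\phi(I)\le e^M\iint\phi\,\bar f\bar f_*(t_1)\dd v\dd w+e^M\int_I\iint(v-w)\,\phi\,\bar f\bar f_*\dd v\dd w\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Put $a=(e^mf)(t,x,v)$ and $b=(e^{-m}f)(t,y,w)$, and let $h_a$, $h_b$ be the corresponding sources in \eqref{ab}. Then
\[
(\partial_t+v\partial_x+w\partial_y)(ab)=h_ab+ah_b .
\]
In the periodic case $ab$ is invariant under $(x,y)\mapsto(x+1,y+1)$.

Let $\chi_\varepsilon\ge0$ be a mollification of $\chi$. Multiply the equation by $\chi_\varepsilon(x-y)\phi(v,w)$ and integrate over $I\times\Omega\times\R\times\R^2$. By Lemma \ref{sign}, $\int\phi\,h_a\dd v\ge0$ for each $w$, and $\int\phi\,h_b\dd w\ge0$ for each $v$. The sources therefore contribute a nonnegative amount, and
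\[
\Big[\int\chi_\varepsilon(x-y)\,\phi\,ab\Big]_{t_0}^{t_1}\ \ge\ \int_I\int\chi_\varepsilon'(x-y)\,(v-w)\,\phi\,ab .
\]
We have $\chi'=\delta_0$ on the line and $\chi'=\delta_0-\one_{(0,1)}$ on the ring. The functions $a$ and $b$ are bounded, and translations are continuous in $L^2_{\rm loc}$, so we may let $\varepsilon\to0$. At $x=y$ the exponentials cancel, and $\delta_0$ contributes exactly $D_\phi(I)$. This proves \eqref{monoR}.

On the ring we drop $\cL_\phi(t_0)\ge0$. In the two remaining terms, $y$ ranges over the period $(x-1,x)$, where $e^{m(x)-m(y)}\le e^M$. This gives \eqref{monoT}.
\end{proof}

\begin{corollary}\label{number}
If $\Omega=\R$, then $\cC_f(I)\le2(e^M-1-M)$. If $\Omega=\T$ and collisions are counted in one period, then
\begin{equation}\label{countT}
\cC_f(I)\le e^M\Big(M^2+2M\int_IU(t)\dd t\Big).
\end{equation}
\end{corollary}

\begin{proof}
Take $\phi=\one_{\{v>w\}}$, so that $D_\phi=\frac12\cC_f$. On the line, using $m$ as the variable of integration,
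\[
0\le\cL_\phi\le\iint_{y<x}e^{m(x)-m(y)}\rho(x)\rho(y)\dd y\dd x=\int_0^M\!\!\int_0^se^{s-\sigma}\dd\sigma\dd s=e^M-1-M .
\]
On the ring, use $\iint\phi\bar f\bar f_*=\frac12M^2$ and $\iint(v-w)_+\bar f\bar f_*\le MU$ in \eqref{monoT}.
\end{proof}

\section{Stability and Pointwise Bounds}

The obstacle in this section is that a particle may cross a mass of order $M$ in an arbitrarily short time. Shortening the time interval therefore does not make the linearized collision operator small. We absorb this effect in a weight.

\subsection{Free majorants and the weight}
For a Borel function $0\le F\in L^1(\R^2)$, let $SF(t,x,v)=F(x-tv,v)$. We identify $(y,v)$ with the line $t\mapsto y+tv$. The substitution $z=y+t(v-w)$ gives, for every line $(y,v)$ and every interval $I$,
\begin{equation}\label{cross}
\int_I\nu_{SF}^\#(t,y,v)\dd t=\iint F(z,w)\,\one_{\{(z,w)\text{ meets }(y,v)\text{ during }I\}}\dd z\dd w\le\|F\|_{L^1}.
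\end{equation}
In particular, for $F,G\ge0$,
\begin{equation}\label{bil}
\int_I\iint SG\;\nu_{SF}\dd x\dd v\dd t\le\|F\|_{L^1}\|G\|_{L^1}.
\end{equation}

Suppose $\|F\|_{L^1}\le A$ and let $g=SF$. Call an interval $I=[t_0,t_1]$ \emph{short} if
\[
\cC_g(I)\le2^{-8}e^{-16A}.
\]
For $t\in I$ define
\[
\Phi(t,x,v)=\int_t^{t_1}\nu_g\big(s,x+(s-t)v,v\big)\dd s,\qquad\omega=e^{16\Phi}.
\]

\begin{lemma}\label{weight}
We have $1\le\omega\le e^{16A}$ and $\partial_t\omega^\#=-16\,(\nu_g\omega)^\#$. For each $(t,x)$ the function $\omega(t,x,\cdot)$ satisfies \eqref{subm}. If $I$ is short, then on $I$
\begin{equation}\label{split}
\nu_{\omega g}\le\nu_g+\nu_{SF_1}\qquad\text{for some }F_1\ge0\text{ with }\|F_1\|_{L^1}\le\tfrac1{16}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from the definition and \eqref{cross}.

By \eqref{cross}, $\Phi(t,x,v)$ is the $F$-measure of the lines that meet the ray $s\mapsto x+(s-t)v$ during $[t,t_1]$. Up to a null set, these lines are of two kinds:
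\begin{itemize}
\item those to the left of $x$ at time $t$ and to the right of $x+(t_1-t)v$ at time $t_1$;
\item those to the right of $x$ at time $t$ and to the left of $x+(t_1-t)v$ at time $t_1$.
\end{itemize}
Accordingly $\Phi=\Phi_1+\Phi_2$, where $\Phi_1\ge0$ is non-increasing in $v$ and $\Phi_2\ge0$ is non-decreasing in $v$. Since $v'$ lies between $v$ and $w$,
\[
\Phi(v')\le\Phi_1(\min\{v,w\})+\Phi_2(\max\{v,w\})\le\Phi(v)+\Phi(w).
\]
This is \eqref{subm}.

Finally, $\omega^\#$ is non-increasing in time. Hence $(\omega-1)g\le SF_1$ with $F_1=(\omega^\#(t_0)-1)F$, and
\[
\|F_1\|_{L^1}\le16\,e^{16A}\iint\Phi^\#(t_0)F\dd y\dd v=16\,e^{16A}\,\cC_g(I)\le\tfrac1{16}.\qedhere
\]
\end{proof}

We now estimate solutions that lie below $g$ on a short interval $I$.

\subsection{The estimate in $L^1$}
Let $f,\tilde f$ be solutions with $f,\tilde f\le g$ on $I$. Put $h=|f-\tilde f|\le g$. Then
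\[
|Q(f,f)-Q(\tilde f,\tilde f)|\le R:=Q^+(h,g)+Q^+(g,h)+h\nu_g+g\nu_h ,
\]
and $R\in L^1(I\times\R^2)$ by \eqref{bil}. Define $H$ by $H^\#(t)=h^\#(t_0)+\int_{t_0}^tR^\#\dd s$, so that $h\le H$. By Lemma \ref{weight},
\begin{equation}\label{G}
(\omega H)^\#(t)+16\int_{t_0}^t(\nu_g\,\omega H)^\#\dd s\le G:=(\omega h)^\#(t_0)+\int_I(\omega R)^\#\dd s .
\end{equation}

We claim that
\[
\int\omega R\dd v\le4\int\omega h\,\nu_{\omega g}\dd v\le4\int\omega H\,(\nu_g+\nu_{SF_1})\dd v .
\]
Indeed, the first inequality uses \eqref{Y1} for the two gain terms and $\omega\ge1$ for the other two. The second is \eqref{split}.

Integrate this in $(t,x)$. By \eqref{G}, the integral of $\omega H\nu_g$ is at most $\frac1{16}\|G\|_{L^1}$. Also $\omega H\le SG$, so by \eqref{bil} the integral of $\omega H\nu_{SF_1}$ is at most $\frac1{16}\|G\|_{L^1}$. Therefore
\[
\|G\|_{L^1}=\|\omega h(t_0)\|_{L^1}+\|\omega R\|_{L^1(I\times\R^2)}\le\|\omega h(t_0)\|_{L^1}+\tfrac12\|G\|_{L^1}.
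\]
As $\|G\|_{L^1}$ is finite and $1\le\omega\le e^{16A}$, we conclude that
\begin{equation}\label{step1}
\|h(t_0)\|_{L^1}+\|Q(f,f)-Q(\tilde f,\tilde f)\|_{L^1(I\times\R^2)}\le2e^{16A}\|h(t_0)\|_{L^1}.
\end{equation}

\subsection{The estimate in $L^\infty$}
Let $f$ be a regular solution with $f\le g$ on $I$. This time define $H$ by $H^\#(t)=f^\#(t_0)+\int_{t_0}^tQ^+(f,f)^\#\dd s$. Then $f\le H$, and $N=\|\omega H\|_{L^\infty(I\times\R^2)}$ is finite. By \eqref{Y2} and Lemma \ref{weight}, along almost every line,
\[
\partial_t(\omega H)^\#+16\,(\nu_g\,\omega H)^\#=\big(\omega Q^+(f,f)\big)^\#\le4N\nu_g^\#+4N\nu_{SF_1}^\# .
\]
Solve this differential inequality. Because of the damping $16\nu_g^\#$, the first source contributes at most $N/4$. By \eqref{cross}, the second contributes at most $4N\|F_1\|_{L^1}\le N/4$. Hence $N\le\|\omega f(t_0)\|_{L^\infty}+N/2$, and
\begin{equation}\label{step2}
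\sup_{t\in I}\|f(t)\|_{L^\infty}\le2e^{16A}\|f(t_0)\|_{L^\infty}.
\end{equation}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
We first iterate the two estimates.

\begin{proposition}\label{iter}
Let $f,\tilde f$ be solutions on $[0,T]$ of mass at most $M$. Put
\[
n=1+\cC_f([0,T])+\cC_{\tilde f}([0,T]),\qquad K=\exp\big(n\,e^{C_0(1+M)}\big),
\]
where $C_0$ is a sufficiently large absolute constant. Then
\begin{equation}\label{stab}
\|f_0-\tilde f_0\|_{L^1}+\|Q(f,f)-Q(\tilde f,\tilde f)\|_{L^1([0,T]\times\R^2)}\le K\|f_0-\tilde f_0\|_{L^1}.
\end{equation}
If $f$ is also regular, then $\|f(t)\|_{L^\infty}\le K\|f_0\|_{L^\infty}$ on $[0,T]$.
\end{proposition}

\begin{proof}
Divide $[0,T]$ into at most $n$ intervals $[s_0,s_1]$, on each of which $\cC_f+\cC_{\tilde f}\le1$. On such an interval set
\[
F=(f+\tilde f)^\#(s_0)+\int_{s_0}^{s_1}\big(Q^+(f,f)+Q^+(\tilde f,\tilde f)\big)^\#\dd s .
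\]
Then $f,\tilde f\le g=SF$ on $[s_0,s_1]$, and $\|F\|_{L^1}\le A:=2M+1$. By \eqref{bil}, $\cC_g([s_0,s_1])\le A^2$. So $[s_0,s_1]$ is a union of at most $1+2^8A^2e^{16A}$ short intervals.

Consider the left side of \eqref{stab} with $T$ replaced by $t$. By \eqref{mild} it dominates $\|f(t)-\tilde f(t)\|_{L^1}$. By \eqref{step1} it therefore grows by a factor of at most $2e^{16A}$ across each short interval. By \eqref{step2}, so does $\|f(t)\|_{L^\infty}$ when $f$ is regular. Multiplying these factors proves the proposition.
\end{proof}

\emph{Bounded, compactly supported data.} The solution given by Lemma \ref{local} has compact support in $x$. By Corollary \ref{number} it satisfies \eqref{count} on every interval of existence. Proposition \ref{iter}, with $\tilde f=0$, then bounds it by $\Lambda_M\|f_0\|_{L^\infty}$. By Lemma \ref{local} it is global.

\emph{Integrable data.} Let $f^k$ be the solution with datum $f^k_0=\min\{f_0,k\}\one_{\{|x|+|v|\le k\}}$. By \eqref{count} and \eqref{stab}, the sequence $Q(f^k,f^k)$ converges in $L^1([0,\infty)\times\R^2)$ to some $q$. Define $f$ by $f^\#(t)=f_0+\int_0^tq^\#\dd s$. Then $f^k(t)\to f(t)$ in $L^1$, uniformly in $t$, and so $f\ge0$. Moreover $f\le SG$ and $|f^k-f|\le SG_k$, where
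\[
G=f_0+\int_0^\infty|q|^\#\dd s,\qquad G_k=|f_0^k-f_0|+\int_0^\infty|Q(f^k,f^k)-q|^\#\dd s .
\]
Since $\|G_k\|_{L^1}\to0$, estimate \eqref{bil} gives
\[
\int_0^\infty\iiint|u|\,|f^kf^k_*-ff_*|\le\|G_k\|_{L^1}\big(2\|G\|_{L^1}+\|G_k\|_{L^1}\big)\longrightarrow0 .
\]
Thus $q=Q(f,f)$, and $f$ is a global solution satisfying \eqref{count}. Because $q$ is integrable, $f^\#(t)$ converges as $t\to\infty$.

Estimate \eqref{stab} applies to any two solutions, so it gives uniqueness. Together with \eqref{count}, it gives the Lipschitz bound. This proves Theorem \ref{T1}. If $f_0$ is bounded, the bound $f^k\le\Lambda_M\|f_0\|_{L^\infty}$ passes to the limit.

\emph{Data of infinite mass.} Let $f_0$ be bounded and vanish for $|v|>V$. Fix $T$ and $x_0$. For $t\le T$ and $|x-x_0|\le1$, the regular solution agrees, as long as it exists, with the one issued from $f_0\one_{\{|x-x_0|\le1+VT\}}$. The mass of this datum is at most $4V(1+VT)\|f_0\|_{L^\infty}$. We obtain a pointwise bound that is independent of $x_0$, and Lemma \ref{local} continues the solution up to time $T$. This completes the proof of Theorem \ref{T2}. \qed

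\section{Some Applications to Cooling}

Let $f$ be as in Section 4, and let $U(t)=\int|v|\bar f\dd v$. The pair $(v',w')$ has the same mean as $(v,w)$ and lies between $v$ and $w$. By \eqref{weak}, $\int\psi\bar f\dd v$ is therefore non-increasing in time for every convex $\psi$. In particular $U$ is non-increasing.

The quantity $|v|+|w|-|v'|-|w'|$ vanishes when $v$ and $w$ have the same sign. For $v>0>w$ it is at most $|v|+|w|-|v+w|=2\min\{v,-w\}$. Hence
\[
U(t_0)-U(t_1)\le2D_\phi([t_0,t_1]),\qquad\phi(v,w)=\min\{v_+,w_-\},
\]
where $w_-=\max\{-w,0\}$. This kernel is admissible in Proposition \ref{mono}. Since $\int v_+\bar f+\int v_-\bar f=U$ and $(v-w)\phi\le2v_+w_-$, we have
\[
\iint\phi\,\bar f\bar f_*\le\tfrac12MU,\qquad\iint(v-w)\,\phi\,\bar f\bar f_*\le\tfrac12U^2 .
\]
On the line we also have $0\le\cL_\phi\le e^M\iint\phi\bar f\bar f_*$. With $\kappa=1+Me^M$, Proposition \ref{mono} now yields
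\begin{align}
U(t_0)&\le\kappa\,U(t_1)&&\text{if }\Omega=\R,\label{UR}\\
U(t_0)&\le\kappa\,U(t_1)+e^M\int_{t_0}^{t_1}U^2\dd t&&\text{if }\Omega=\T.\label{UT}
\end{align}

\subsection{The gas on the line}

\begin{corollary}\label{nofreeze}
Let $f$ be the solution of Theorem \ref{T1}, and assume that $\iint|v|f_0<\infty$. For every $c\in\R$ and every $t\ge0$,
\[
\iint|v-c|\,f(t)\dd x\dd v\ \ge\ \frac1{1+Me^M}\iint|v-c|\,f_0\dd x\dd v .
\]
\end{corollary}

\begin{proof}
By Galilean invariance we may take $c=0$. Inequality \eqref{UR} holds for the approximations $f^k$ of Section 5.4. By convexity,
\[
\iint(|v|-L)_+f^k(t)\le\iint(|v|-L)_+f_0\qquad\text{for all }L>0 .
\]
The first moments are thus uniformly integrable, and we can pass to the limit.
\end{proof}

By the Cauchy--Schwarz inequality, the temperature of a nonzero solution stays bounded away from zero, even for sticky particles.

\subsection{Haff's law on the ring}
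We prove Theorem \ref{T3}. Note that $U(t)$ and $E(t)$ are positive and non-increasing, and that $U^2\le ME$.

\emph{Lower bound.} Define $t_0=0$ and $t_{k+1}=t_k+\big(2e^MU(t_k)\big)^{-1}$. The increments are non-decreasing, so $t_k\to\infty$. By \eqref{UT},
\[
U(t)\ge\frac{U(t_k)}{2\kappa}\qquad\text{for }t\in[t_k,t_{k+1}].
\]
If $k\ge1$, then $t\ge t_k-t_{k-1}$, that is, $U(t_{k-1})\ge(2e^Mt)^{-1}$. Applying the last display twice, we find for all $t>0$
\[
U(t)\ge\min\Big\{\frac{U(0)}{2\kappa},\ \frac{e^{-M}}{8\kappa^2t}\Big\}.
\]
Since $E\ge U^2/M$, the lower bound follows. This part holds for every $r$ satisfying \eqref{r}.

\emph{Upper bound.} For an interval $I$ write $\cC_p(I)=\int_I\int_\T\iint|u|^pff_*$. By \eqref{weak}, the energy lost during $I$ is $\frac14(1-r^2)\,\cC_3(I)$.

We bound $\cC_2$ from below with Bony's functional. Let $\sigma$ be the $1$-periodic function equal to $\frac12-s$ on $(0,1)$, so that $\sigma'=\delta_0-1$ on $\T$. Set
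\[
B(t)=\int_{\T^2}\iint\sigma(x-y)\,(v-w)\,f(t,x,v)f(t,y,w)\dd v\dd w\dd x\dd y .
\]
Then $|B|\le MU\le M^{3/2}E^{1/2}$. Collisions do not affect $B$, because they conserve mass and momentum. As the total momentum vanishes, $\iint(v-w)^2\bar f\bar f_*=2ME$. Mollifying $\sigma$ as in the proof of Proposition \ref{mono}, we obtain for $I=[s_0,s_1]$
\begin{equation}\label{Bony}
\cC_2(I)=2M\int_IE\dd t+B(s_1)-B(s_0).
\end{equation}

Let $E_0=E(s_0)$ and choose $s_1=s_0+4\sqrt{M/E_0}$. We claim that
\begin{equation}\label{drop}
E(s_1)\le(1-\theta)E_0,\qquad\theta=\tfrac19(1-r^2)Me^{-M}\in(0,\tfrac12).
\end{equation}
We may assume that $E\ge E_0/2$ on $I$, since otherwise \eqref{drop} is clear. Then \eqref{Bony} and \eqref{countT} give
\[
\cC_2(I)\ge2M^{3/2}E_0^{1/2},\qquad\cC_1(I)\le9M^2e^M .
\]
By the Cauchy--Schwarz inequality, $\cC_3(I)\ge\cC_2(I)^2/\cC_1(I)\ge\frac49Me^{-M}E_0$. This proves \eqref{drop}.

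Now define $s_0=0$ and $s_{k+1}=s_k+4\sqrt{M/E(s_k)}$, so that $s_k\to\infty$. For $t\in[s_k,s_{k+1}]$, inequality \eqref{drop} gives
\[
t\le\sum_{i=0}^k4\sqrt{\frac M{E(s_i)}}\le4\sqrt{\frac M{E(s_k)}}\,\sum_{l\ge0}(1-\theta)^{l/2}\le\frac8\theta\sqrt{\frac M{E(t)}} .
\]
Thus $E(t)\le64M\theta^{-2}t^{-2}$, and Theorem \ref{T3} is proved. \qed

\medskip
\noindent{\bf Remark.} Two related problems are not settled here. The first is the Vlasov-type equation obtained in the quasi-elastic limit $r\to1$, $M\to\infty$ \cite{BCaP,CSWX}, where our constants degenerate. The second is the case of planar flows with velocities in $\R^n$, $n\ge2$. There a collision can convert transverse motion into longitudinal motion, and Lemma \ref{sign} fails.

\end{document}
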